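\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IE}{\mathbb E}
\newcommand{\kh}{\mathcal H}
\newcommand{\kv}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The Index of a Permanental Field on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
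\maketitle

\begin{abstract}
\noindent
We determine the indices $\beta$ for which a permanental field with a given
isotropic kernel exists on the plane, for all kernels that are smooth, or have a
spectral tail that varies regularly with negative index, or are scale mixtures
of Gaussians. Unless the kernel is constant, the field exists only if $2\beta$
is an integer, and it is then a sum of squares of Gaussian fields. This settles
the existence problem for the exponential, Mat\'ern, Gaussian, Cauchy, spherical
and Wendland covariances. For rough kernels the proof rests on the fact that a
rapidly oscillating exponential tilt subtracts a multiple of $|k|^2$ from the
reciprocal of the spectral density. We conclude with consequences for fractional
Brownian fields and for permanental point processes.
\end{abstract}

\section*{Introduction}

Let $K$ be a real positive semidefinite kernel on a set $E$, and let $\beta>0$.
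A \emph{permanental field} with kernel $K$ and index $\beta$ is a family of
nonnegative random variables $Q(x)$, $x\in E$, such that
\begin{equation}\label{definition}
\IE\exp\Big(-\sum_{x\in S}t_xQ(x)\Big)=\det\big(1+\diag(t)K|_{S\times S}\big)^{-\beta}
\end{equation}
for all finite sets $S\subset E$ and all $t_x\geq0$. If $X_1,\dots,X_n$ are
independent centred Gaussian fields with covariance $K$, then
$\frac12\sum X_i^2$ is such a field, of index $n/2$. Thus a permanental field
is a $\chi^2$-field with $2\beta$ degrees of freedom, and the set $W(K)$ of
indices for which it exists contains
$\frac12\IN=\{\frac12,1,\frac32,\dots\}$. As the right hand side of
(\ref{definition}) makes sense for every $\beta$, the following question
arises:

\smallskip
{\em Given a covariance $K$, can the number of degrees of freedom be
fractional? More precisely, what is the set $W(K)$?}
\smallskip

The distributions (\ref{definition}) go back to Krishnamoorthy and
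Parthasarathy \cite{KP}. Vere-Jones \cite{VJ} expressed their existence by the
nonnegativity of an infinite family of weighted permanents. One extreme case is
well understood: Griffiths \cite{Gr} and Bapat \cite{Ba} characterised the
matrices with $W(K)=(0,\infty)$, and Eisenbaum and Kaspi \cite{EK1,EK2} showed
that such kernels are essentially the Green functions of Markov processes.
Examples on the line are the exponential covariance $e^{-|x-y|}$ and the
covariance of fractional Brownian motion with Hurst index at most $\frac12$
\cite{Ei}.

A conjecture of Shirai and Takahashi \cite{ST} on weighted permanents would have
given $W(K)\supset[\frac12,\infty)$ for every $K$. Br\"and\'en \cite{Br}
disproved it, using results of Scott and Sokal \cite{SS}: for each
$\beta\notin\frac12\IN$ there is a finite matrix for which the field does not
exist. These matrices are made for the purpose, and they do not decide the
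question for a prescribed covariance. It matters most for isotropic covariances
on the plane. There the fields serve as random intensities of the permanental
point processes of Shirai and Takahashi \cite{ST} and of McCullagh and M\o ller
\cite{MM}, and as mixing fields for the Student fields of Bevilacqua et al., who
point to the restriction to half-integers as a drawback of their model
\cite[Remark 1]{Be}. The criterion of Griffiths and Bapat can show that
\emph{some} index is missing from $W(K)$. It leaves open whether all
sufficiently large indices occur, as they do on any fixed finite set. As far as
I know, $W(K)$ has not been determined in the literature for any of the usual
planar models.

We show that the restriction cannot be relaxed at all. Recall that a continuous
isotropic covariance on $\IR^2$ has the form
\begin{equation}\label{spectral}
K(x,y)=\int e^{ik\cdot(x-y)}\,\mu(dk)
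\end{equation}
with a finite rotation invariant measure $\mu$.

\begin{maintheorem}--- Let $K$ be a nonconstant continuous isotropic covariance
on $\IR^2$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $K$ is of class $C^\infty$.
\item[(b)] The tail $N(R)=\mu(\{|k|>R\})$ is regularly varying with negative
index, i.e.\ there is an $H>0$ with $N(tR)/N(R)\to t^{-2H}$ as $R\to\infty$,
for all $t>0$.
\item[(c)] $K(x,y)=\int e^{-s|x-y|^2}\nu(ds)$ for a finite positive measure
$\nu$ on $[0,\infty)$.
\end{enumerate}
Then $W(K)=\frac12\IN$.
\end{maintheorem}

By a theorem of Schoenberg \cite{Sch}, condition (c) describes all continuous
radial functions that are covariances in every dimension. A field on $\IR^d$,
$d\geq3$, can be restricted to a plane, so the planar statement is the strongest
one. On the line it is false, as the exponential covariance shows.

The proof uses exponential tilting. In terms of the reproducing kernel Hilbert
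space of $K$, a tilt adds a term $\int Vf^2$ to the square of the norm, and it
does not change the index. For a smooth kernel, tilts and limits lead to finite
dimensional spaces of polynomials, from which one can read off Wishart matrices
of arbitrary size. Gindikin's theorem then applies. A rough kernel such as
$e^{-|x-y|}$ has no Taylor expansion, and a different mechanism is needed. Let
$1/b(k)$ be a spectral density. Our main technical result says that, under
suitable assumptions on $b$, the tilts by
$$V(x)=\Lambda+2w(\cos Rx_1+\cos Rx_2),\qquad R\to\infty,$$
with well chosen $\Lambda$ and $w$, produce in the limit the substitution
\begin{equation}\label{substitution}
b(k)\;\longmapsto\; b(k)-\kappa|k|^2+M
\end{equation}
for any prescribed $\kappa>0$. For large $\kappa$ the minimum of the new
function is attained on circles of positive radius. Lowering $M$ concentrates
the spectral measure on these circles, and the kernel becomes smooth. The
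construction needs $b(k)/|k|^2\to\infty$. For monotone densities on the plane
this follows from integrability, whereas on the line it does not.

We obtain the following applications:

1. For the Mat\'ern, powered exponential, Cauchy, Bessel, spherical and Wendland
covariances on $\IR^d$, $d\geq2$, and for L\'evy's fractional Brownian field with
any Hurst index, the number of degrees of freedom must be an integer.

2. The same holds for every smooth kernel, isotropic or not, whose jets are
nondegenerate at one point of a planar domain.

3. For the kernels of the Main Theorem and $2\beta\notin\IN$, the permanental
point process is never a Cox process, and it ceases to exist at high intensity.

The theorem does not cover rough isotropic kernels that satisfy neither (b) nor
(c), and I do not know whether its conclusion holds for all of them.

Section \ref{Preliminaries} collects the operations on kernels that preserve the
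index, and the form of Gindikin's theorem that we use. Smooth kernels are
treated in Section \ref{Smooth}. In Section \ref{Oscillating} we establish
(\ref{substitution}). Section \ref{Rough} completes the proof of the Main
Theorem, and Section \ref{Applications} contains the applications.

\section{Preliminaries}\label{Preliminaries}

Throughout, $\beta>0$ is fixed, and a \emph{kernel} is a real symmetric positive
semidefinite function on $E\times E$. We write $\kh_K$ for its reproducing
kernel Hilbert space, and $K_x=K(\cdot,x)$. For a vector $u$ in a real Hilbert
space, $u\otimes u$ is the operator $v\mapsto\langle v,u\rangle u$. If $\ell$ is
a real measure of finite support on $E$, we put
\begin{equation}\label{dualnorm}
K[\ell]:=\iint K\,d\ell\,d\ell=\max_{f\in\kh_K}\Big(2\int f\,d\ell-\|f\|^2\Big).
\end{equation}

\subsection{Admissible kernels}

\begin{definition}--- A kernel $K$ is \emph{admissible} if $\beta\in W(K)$.
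\end{definition}

By Kolmogorov's extension theorem, this means that for each finite $S$ the right
hand side of (\ref{definition}) is the Laplace transform of a probability
measure on $[0,\infty)^S$.

\begin{lemma}\label{limits}--- If $K$ is admissible, so is
$c\,K(\varphi(x),\varphi(y))$ for any $c>0$ and any map $\varphi:E'\to E$.
Pointwise limits of admissible kernels are admissible.
\end{lemma}

\begin{proof}
For the first assertion take the field $c\,Q\circ\varphi$. The second follows
from the continuity theorem for Laplace transforms.
\end{proof}

We shall use this lemma without further mention. Next, write
$K(x,y)=\langle u_x,u_y\rangle$ with vectors $u_x$ in some Hilbert space. For a
real measure $\sigma$ of finite support let
$T_\sigma=\int u_x\otimes u_x\,d\sigma(x)$. The right hand side of
(\ref{definition}) equals $\det(1+T_t)^{-\beta}$. The following lemma is
familiar for $\sigma\geq0$ (cf.\ \cite{VJ} and \cite[Section 2]{EK2}), but we
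need both signs.

\begin{lemma}\label{tilt}--- Let $K$ be admissible, with field $Q$, and suppose
that $1+T_\sigma$ is positive definite. Then
\begin{equation}\label{signed}
\IE\exp\Big(-\int Q\,d\sigma\Big)=\det(1+T_\sigma)^{-\beta},
\end{equation}
and the kernel $K^\sigma(x,y)=\langle(1+T_\sigma)^{-1}u_x,u_y\rangle$ is
admissible.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma^+-\sigma^-$. For $s\leq0$ we have
$$\IE\exp\Big(-\int Q\,d\sigma^++s\int Q\,d\sigma^-\Big)
=\det(1+T_{\sigma^+}-sT_{\sigma^-})^{-\beta}.$$
The right hand side is real analytic in a neighbourhood of $(-\infty,1]$. The
left hand side is the Laplace transform of a positive measure on a half-line,
and such a transform is singular at its abscissa of convergence
\cite[Ch.~II, Thm.~5b]{Wi}. So the identity persists up to $s=1$, which is
(\ref{signed}). Now weight the law of $Q$ by $\exp(-\int Q\,d\sigma)$ and
normalise. By (\ref{signed}), applied to $\sigma+t$ and to $\sigma$, the new
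Laplace transform is
$\det(1+(1+T_\sigma)^{-1}T_t)^{-\beta}=\det(1+\diag(t)K^\sigma|_{S\times S})^{-\beta}$.
\end{proof}

Taking $u_x=K_x$ one sees that $K^\sigma$ is the reproducing kernel of $\kh_K$
for the squared norm $\|f\|^2+\int f^2d\sigma$.

\begin{corollary}\label{pin}--- Let $K$ be admissible and $Z\subset E$ finite.
Then the reproducing kernel $K^Z$ of the subspace $\{f\in\kh_K: f|_Z=0\}$ is
admissible.
\end{corollary}

\begin{proof}
Let $\sigma=\sum_{z\in Z}\delta_z$. As $n\to\infty$, the operator
$(1+nT_\sigma)^{-1}$ tends to the orthogonal projection onto this subspace.
\end{proof}

\begin{lemma}\label{potential}--- Let $K$ be a continuous admissible kernel on
$\IR^2$, and let $V$ be a continuous function. Assume either that $V\geq0$, or
that $V\leq0$ and $\int|V|f^2dx\leq\theta\|f\|^2$ on $\kh_K$ for some $\theta<1$.
Then the reproducing kernel of
$$\Big\{f\in\kh_K:\int|V|f^2dx<\infty\Big\},\quad\mbox{with squared norm}\quad
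\|f\|^2+\int Vf^2dx,$$
is admissible.
\end{lemma}

\begin{proof}
If $V$ has compact support, the operator $\int V(x)K_x\otimes K_x\,dx$ is the
norm limit of its Riemann sums, and the assertion follows from Lemma \ref{tilt}.
In general let $V_n=\chi_nV$, where the $\chi_n$ are continuous functions of
compact support with $0\leq\chi_n\uparrow1$. Let $T_n$ and $K_n$ be the
corresponding operators and kernels, and let $K_\infty$ be the kernel in the
statement. We show that $K_n\to K_\infty$.

If $V\leq0$, the operators $1+T_n\geq1-\theta$ decrease. Hence they converge
strongly, and so do their inverses. If $V\geq0$, then $K_n[\ell]$ decreases and
is at least $K_\infty[\ell]$, by (\ref{dualnorm}). The functions $f_n$ that
realise the maximum for $K_n[\ell]$ are bounded in $\kh_K$. A subsequence
converges weakly, hence pointwise, to some $f$. By Fatou's lemma,
$$\lim K_n[\ell]\leq2\int f\,d\ell-\|f\|^2-\int Vf^2dx\leq K_\infty[\ell].$$
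So $K_n[\ell]\to K_\infty[\ell]$ for every $\ell$.
\end{proof}

\subsection{Gindikin's theorem}

All our obstructions come from the following theorem \cite{Gi}; see also
\cite[Thm.~VII.3.1]{FK}. Put $\delta=1$ for real symmetric matrices and
$\delta=2$ for complex Hermitian ones.

\begin{theorem}[Gindikin]\label{Gindikin}--- Let $p>0$. If the function
$(\det B)^{-p}$ on the cone of positive definite $r\times r$ matrices is the
Laplace transform of a positive measure, then $2p/\delta$ is an integer or
$2p/\delta\geq r-1$.\qed
\end{theorem}

The hypothesis holds as soon as there is a random matrix $Y$ with
$\IE e^{-\tr AY}=\det(1+A)^{-p}$ for all $A$ near $0$. Indeed, this identity
extends along rays to all $A$ with $1+A>0$, as in the proof of Lemma \ref{tilt},
and one multiplies the law of $Y$ by $e^{\tr Y}$.

We identify $\IR^2$ with $\IC$ by $z=x_1+ix_2$. The first case of the next
proposition is the obstruction used in \cite{SS} and \cite{Br}.

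\begin{proposition}\label{obstruction}--- Let $U$ be a finite dimensional
Hilbert space of real polynomials on $\IR^2$ whose reproducing kernel is
admissible. Then $2\beta\in\IN$ or $2\beta\geq r-1$ in each of the following
cases:
\begin{enumerate}
\item $U$ has a basis $f_1,\dots,f_r$ such that the products $f_if_j$,
$i\leq j$, are linearly independent.
\item The inner product is rotation invariant, and $U$ consists of the functions
$$f=\Pi\cdot\Big(u+\sum_{l=1}^{r+2}(c_lz^l+\bar c_l\bar z^l)\Big),\qquad
u\in U_0,\quad c_l\in\IC,$$
where $\Pi\neq0$ is a fixed polynomial in $|z|^2$ and
$U_0$ is a subspace of $\IR+\IR|z|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U^2$ be the span of all products of two elements of $U$. Choose a finite
set $S$ whose evaluations form a basis of the dual of $U^2$. Every linear
functional $L$ on $U^2$ is then given by a unique measure $\sigma_L$ on $S$, and
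the operator $T_L:=T_{\sigma_L}$ on $U$ satisfies
$\langle T_Lf,f\rangle=L(f^2)$. By (\ref{signed}),
$$\IE\exp\Big(-\int Q\,d\sigma_L\Big)=\det(1+T_L)^{-\beta}\quad\mbox{for small }L.$$

Ad 1: The map $L\mapsto T_L$ is a bijection onto the symmetric operators on $U$,
which we identify with symmetric matrices $A$ by an orthonormal basis. As
$\int Q\,d\sigma_L$ is linear in $A$, it equals $\tr AY$ for a random symmetric
matrix $Y$. Apply Theorem \ref{Gindikin} with $\delta=1$ and $p=\beta$.

Ad 2: For $l,m\geq3$ the coefficient of $z^l\bar z^m$ in $f^2/\Pi^2$ is
$2c_l\bar c_m$. Hence every Hermitian form in $c_3,\dots,c_{r+2}$ can be written
as $L(f^2)$, with $L$ depending linearly on the form. By rotation invariance,
$\|f\|^2=\|\Pi u\|^2+\sum n_l|c_l|^2$ with $n_l>0$. If $A$ is the matrix of the
form in the coordinates $\sqrt{n_l}\,c_l$, then $\det(1+T_L)=\det(1+A)^2$. Apply
Theorem \ref{Gindikin} with $\delta=2$ and $p=2\beta$.
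\end{proof}

\section{Smooth kernels}\label{Smooth}

In this section $K$ is a kernel of class $C^\infty$ on a neighbourhood of
$0\in\IR^2$. Then $x\mapsto K_x$ is a smooth map to $\kh_K$. In particular, all
$f\in\kh_K$ are smooth, and their derivatives are bounded by multiples of
$\|f\|$, locally uniformly in $x$.

\subsection{Initial forms}

Let $\kh^j\subset\kh_K$ be the closed subspace of functions whose Taylor series
at $0$ has no terms of degree less than $j$. Let $\kv_j$ be the space of
homogeneous polynomials that occur as the term of degree $j$ of some
$f\in\kh^j$. We give $\kv_{\leq n}=\kv_0\oplus\dots\oplus\kv_n$ the inner
product of $L^2$ of the unit disc. Such spaces of initial forms were studied by
de Boor and Ron \cite{BR}, and the limit below is a variant of the flat limit in
kernel interpolation \cite{DF}.

\begin{proposition}\label{jets}--- If $K$ is admissible, then for every $n$ and
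every set $Z\subset\IR^2$ the reproducing kernel of
$\{p\in\kv_{\leq n}:p|_Z=0\}$ is admissible.
\end{proposition}

\begin{proof}
This subspace is already cut out by a finite subset of $Z$. By Corollary
\ref{pin} we may therefore assume that $Z$ is empty.

Choose orthonormal bases of the spaces $\kh^j\ominus\kh^{j+1}$, $j\leq n$. Call
their elements $e_1,\dots,e_r$, and let $j_i$ be the order of $e_i$ at $0$. As
$\eps\to0$, the functions $p_i^\eps(x)=\eps^{-j_i}e_i(\eps x)$ converge pointwise
to a basis $p_1,\dots,p_r$ of $\kv_{\leq n}$. Let $\pi$ be the projection onto
$\kh^{n+1}$. By Taylor's formula, $\|\pi K_{\eps x}\|=O(\eps^{n+1})$. On
$\IR^r\oplus\kh^{n+1}$ consider the vectors and the operator
$$v_x^\eps=\big(p_1^\eps(x),\dots,p_r^\eps(x),\ \eps^{-n-1/2}\pi K_{\eps x}\big),
\qquad D_\eps=\diag(\eps^{2n+1-2j_i})\oplus1.$$
Then $\langle D_\eps^{-1}v^\eps_x,v^\eps_y\rangle=\eps^{-2n-1}K(\eps x,\eps y)$.
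On any given finite set this kernel is defined and admissible for small $\eps$.

Let $\sigma$ be a positive measure of finite support for which the matrix
$M=(\int p_ip_jd\sigma)$ is invertible. By Lemma \ref{tilt}, with
$u_x=D_\eps^{-1/2}v_x^\eps$, the kernel
$$\Big\langle\Big(D_\eps+\int v^\eps_s\otimes v^\eps_s\,d\sigma(s)\Big)^{-1}v_x^\eps,\ v_y^\eps\Big\rangle$$
is admissible. The operator in brackets converges in norm to $M\oplus1$, so this
kernel converges to $\sum_{i,j}p_i(x)(M^{-1})_{ij}p_j(y)$. Finally let $\sigma$
tend weakly to the Lebesgue measure on the unit disc.
\end{proof}

\subsection{The nondegenerate case}

We say that $K$ has \emph{nondegenerate jets} at $0$ if the vectors
$\partial_x^\alpha K_x|_{x=0}$, for all multi-indices $\alpha$, are linearly
independent. Equivalently, there is no linear relation between finitely many
derivatives at $0$ of a Gaussian field with covariance $K$.

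\begin{theorem}\label{nondegenerate}--- If $K$ has nondegenerate jets at $0$,
then $W(K)=\frac12\IN$.
\end{theorem}

\begin{proof}
Suppose that $K$ is admissible. By assumption every polynomial of degree at most
$n$ is the Taylor polynomial of some $f\in\kh_K$, so $\kv_{\leq n}$ consists of
all these polynomials. It has the basis $\binom{x_1}{i}\binom{x_2}{j}$,
$i+j\leq n$. At a point $(a,b)$ with nonnegative integer coordinates such a basis
element is nonzero precisely if $i\leq a$ and $j\leq b$. It follows that the
polynomials in $\kv_{\leq n}$ that vanish on
$$Z_n=\{(a,b)\in\IZ^2: a,b\geq0,\ a+b<n\}$$
are spanned by $f_i=\binom{x_1}{i}\binom{x_2}{n-i}$, $0\leq i\leq n$.

Let $0\leq i\leq j\leq n$ and $0\leq i'\leq j'\leq n$. The product $f_if_j$ is
nonzero at the point $(j',n-i')$ precisely if $[i,j]\subset[i',j']$. So the
matrix of these values is triangular with respect to inclusion of intervals, and
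its diagonal entries are nonzero. Hence the products are linearly independent.
Propositions \ref{jets} and \ref{obstruction} show that $2\beta\in\IN$ or
$2\beta\geq n$. But $n$ is arbitrary.
\end{proof}

\subsection{The isotropic case}

\begin{theorem}\label{smoothisotropic}--- The Main Theorem holds under
condition (a).
\end{theorem}

\begin{proof}
Since $K$ is smooth, $\mu$ has moments of all orders. For a polynomial $P$ the
vector $P(\partial_x)K_x|_{x=0}$ has squared norm $\int|P(ik)|^2\mu(dk)$. If the
support of $\mu$ contains infinitely many circles, this is positive for all
$P\neq0$, and Theorem \ref{nondegenerate} applies.

Otherwise the support consists of $m\geq1$ circles of radii $R_1,\dots,R_m>0$,
and possibly the origin. Decompose the complexification of $\kh_K$ under
rotations. In polar coordinates $(\varrho,\vartheta)$, the component of weight
$l\geq0$ is spanned by the functions
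$$J_l(R_j\varrho)e^{il\vartheta}
=z^l\sum_{s\geq0}\frac{(-1)^s(R_j/2)^{l+2s}}{s!\,(l+s)!}|z|^{2s},
\qquad j=1,\dots,m,$$
together with the constants if $l=0$ and $\mu(\{0\})>0$. The components of
negative weight are the complex conjugates. The filtration $\kh^j$ is rotation
invariant, so initial forms may be computed in each component separately. By
Vandermonde's determinant, the complexification of $\bigoplus_j\kv_j$ is spanned
by
$$z^l|z|^{2s},\quad\bar z^l|z|^{2s}\qquad(l\geq0,\ 0\leq s<m),$$
together with $|z|^{2m}$ if $\mu(\{0\})>0$.

Let $Z$ be the zero set of $\Pi=\prod_{j=1}^{m-1}(|z|^2-j)$, and let $n=r+2m$. A
polynomial vanishes on $Z$ if and only if each of its weight components is
divisible by $\Pi$. Hence $\{p\in\kv_{\leq n}:p|_Z=0\}$ is a space as in the
second case of Proposition \ref{obstruction}. If $K$ is admissible, Proposition
\ref{jets} now gives $2\beta\in\IN$ or $2\beta\geq r-1$, for every $r$.
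\end{proof}

\section{Oscillating potentials}\label{Oscillating}

We now come to the construction that turns a rough kernel into a smooth one.

\subsection{Symbols}

\begin{definition}--- A \emph{symbol} is a continuous radial function $b$ on
$\IR^2$ with $\inf b>0$ and $\int dk/b(k)<\infty$. It is \emph{admissible} if the
kernel
$$G_b(x,y)=\frac1{(2\pi)^2}\int\frac{e^{ik\cdot(x-y)}}{b(k)}\,dk$$
is admissible.
\end{definition}

Let $\hat f(k)=\int e^{-ik\cdot x}f(x)dx$, and let $b(D)$ be the Fourier
multiplier defined by $b$. The reproducing kernel Hilbert space $\kh_b$ of $G_b$
consists of the real functions $f\in L^2$ for which
$\|f\|_b^2=(2\pi)^{-2}\int b|\hat f|^2dk$ is finite.

\begin{lemma}\label{bounded}--- Let $b$ be an admissible symbol, and let $V$ be a
bounded continuous function such that $b(D)+V\geq\eps$ on $L^2$ for some
$\eps>0$. Then the continuous integral kernel of $(b(D)+V)^{-1}$ is admissible.
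\end{lemma}

\begin{proof}
The kernel in question is the reproducing kernel of $\kh_b$ for the squared norm
$q(f)=\|f\|_b^2+\int Vf^2$. Let $\Lambda>\sup|V|$. By the first case of Lemma
\ref{potential}, the symbol $b+\Lambda$ is admissible. We have
$$\|f\|_{b+\Lambda}^2=q(f)+\int(\Lambda-V)f^2\quad\mbox{ and }\quad
\int(\Lambda-V)f^2\leq\frac{2\Lambda}{\eps}\,q(f).$$
So the second case of that lemma applies to $G_{b+\Lambda}$ and $V-\Lambda$, with
$\theta=2\Lambda/(2\Lambda+\eps)$.
\end{proof}

\begin{definition}\label{steep}--- Let $b$ be a symbol, $g=1/b$ and $e_1=(1,0)$.
We call $b$ \emph{steep} if $g$ is of class $C^3$ away from $0$, if
$|k|^2g(k)\to0$ as $k\to\infty$, and if there is a sequence $R\to\infty$ along
which the functions
$$g_R(\xi)=g(R\xi)/g(Re_1)$$
have the following two properties: they are bounded together with their
derivatives of order at most $3$ on $\{|\xi|\geq\frac12\}$, uniformly in $R$; and
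$\Delta g_R(e_1)$ converges to a number $c>0$.
\end{definition}

\begin{example}\label{power}--- For $a>2$ the symbol $b(k)=1+|k|^a$ is steep.
Here $g_R(\xi)=(1+R^{-a})/(|\xi|^a+R^{-a})$, and
$c=\Delta|\xi|^{-a}\big|_{\xi=e_1}=a^2$.
\end{example}

\subsection{The effective symbol}

The next theorem is a rigorous form, in a singular scaling, of the second order
computation by which a periodic potential changes the effective mass of a
particle. We use the Bloch decomposition as in \cite[XIII.16]{RS}.

\begin{theorem}\label{effective}--- Let $b$ be a steep admissible symbol and let
$\kappa>0$. Then $b(k)-\kappa|k|^2+M$ is an admissible symbol for all
sufficiently large $M$.
\end{theorem}

\begin{proof}
Let $R$ run through the sequence of Definition \ref{steep}. Put
$$\tau=\sqrt{\kappa/c},\qquad\gamma=g(Re_1),\qquad\eta=R\sqrt\gamma,\qquad
w=\tau R/\sqrt\gamma.$$
Then $\eta\to0$, $w\gamma=\tau\eta$ and $w^2\gamma=\tau^2R^2$. We use the
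potential
$$V(x)=\lambda R^2+2w(\cos Rx_1+\cos Rx_2),$$
where $\lambda\in[0,5\tau^2]$ will be chosen in Step 3. All estimates in Steps 1
and 2 are uniform in $\lambda$, and $R$ is always assumed to be large.

\smallskip
{\em Step 1: The Bloch decomposition.} Let $B=[-\frac12,\frac12]^2$. Write each
frequency as $k+Rn$ with $k=R\xi$, $\xi\in B$ and $n\in\IZ^2$. Under the Fourier
transform, $b(D)+V$ becomes the direct integral over $k\in RB$ of the operators
$$P(k)=\diag\big(b(k+Rn)\big)+\lambda R^2+wA$$
on $\ell^2(\IZ^2)$, where $A$ is the adjacency matrix of the square lattice. Let
$P'$ and $A'$ be the compressions of $P(k)$ and $A$ to the indices $n\neq0$. Put
$$\Gamma=\diag\big(g_R(\xi+n)\big)_{n\neq0},\qquad F=\lambda\eta^2+\tau\eta A'.$$
Then $P'=\gamma^{-1}(\Gamma^{-1}+F)$. Since $|\xi+n|\geq\frac12$ for $n\neq0$, the
entries of $\Gamma$ are positive and uniformly bounded. The norm of $F$ on each of
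$\ell^1$, $\ell^2$ and $\ell^\infty$ is $O(\eta)$. Hence $P'$ is positive, and
\begin{equation}\label{Neumann}
(P')^{-1}=\gamma\,\Gamma(1+F\Gamma)^{-1}=\gamma\sum_{j\geq0}\Gamma(-F\Gamma)^j.
\end{equation}
Let $e$ be the indicator vector of the four neighbours of $0$. The Schur
complement of $P'$ in $P(k)$ is the number
\begin{equation}\label{Schur}
s(k)=b(k)+R^2\big(\lambda-\tau^2\Sigma(\xi)\big),\qquad
\Sigma(\xi)=\langle e,\Gamma(1+F\Gamma)^{-1}e\rangle.
\end{equation}
If $s(k)>0$, then $P(k)$ is positive and
\begin{equation}\label{inverse}
P(k)^{-1}=\frac{\psi\otimes\psi}{s(k)}+\big(0\oplus(P')^{-1}\big),\qquad
\psi=\delta_0-w(P')^{-1}e.
\end{equation}
For large $R$ the operator $(1+F\Gamma)^{-1}$ has norm at most $2$ on $\ell^1$ and
on $\ell^\infty$. So (\ref{Neumann}) yields
\begin{equation}\label{errors}
\|\psi-\delta_0\|_{\ell^1}=O(\eta),\qquad
\sum_{n,n'\neq0}\big|(P')^{-1}_{nn'}\big|\leq2\sum_{n\neq0}g(k+Rn).
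\end{equation}

{\em Step 2: Expansion of $\Sigma$.} Insert the series (\ref{Neumann}) into
$\Sigma$. The term of index $j$ is a sum of at most $4\cdot5^j$ products. Each of
them consists of $j+1$ factors $g_R(\xi+n)$, $n\neq0$, and $j$ entries of $F$. Its
norm in $C^3(B)$ is therefore at most $C(j+1)^3(C\eta)^j$ for some constant $C$.
Consequently
$$\Sigma(\xi)=\sum_{|n|=1}g_R(\xi+n)+O(\eta)\qquad\mbox{in }C^3(B).$$
In particular, $\Sigma$ is bounded in $C^3(B)$. As $g_R$ is radial,
$$\Sigma(0)=4+O(\eta),\qquad\Delta\Sigma(0)=4\Delta g_R(e_1)+O(\eta)\longrightarrow4c.$$
Moreover, $\Sigma$ is invariant under the symmetry group of the square. So its
gradient at $0$ vanishes, and its Hessian at $0$ is a scalar matrix. Taylor's
formula gives
\begin{equation}\label{Taylor}
\Sigma(\xi)-\Sigma(0)=(c+o(1))|\xi|^2+O(|\xi|^3)\qquad(\xi\in B),
\end{equation}
where $o(1)$ refers to $R\to\infty$ and the last term is uniform in $R$. Thus
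$|\Sigma(\xi)-\Sigma(0)|\leq C_1|\xi|^2$ with a constant $C_1$ independent of $R$
and $\lambda$.

\smallskip
{\em Step 3: Choice of the constants.} Since $b(k)/|k|^2\to\infty$, all
sufficiently large $M$ satisfy
$$b(k)-\tau^2C_1|k|^2+M\geq\tfrac12b(k)\qquad\mbox{for all }k.$$
Fix such an $M$. The number $\Sigma(0)=4+O(\eta)$ depends continuously on
$\lambda$. By the intermediate value theorem, for large $R$ there is a
$\lambda\in[0,5\tau^2]$ with $\lambda-\tau^2\Sigma(0)=M/R^2$. With this choice
(\ref{Schur}) reads
$$s(k)=b(k)+M-\tau^2R^2\big(\Sigma(k/R)-\Sigma(0)\big).$$
Hence $s(k)\geq\frac12b(k)$ on $RB$. By (\ref{Taylor}), for each fixed $k$,
\begin{equation}\label{limitsymbol}
s(k)\longrightarrow\tilde b(k):=b(k)-\kappa|k|^2+M.
\end{equation}
In particular $\tilde b\geq\frac12b$, so $\tilde b$ is a symbol.

\smallskip
{\em Step 4: Passage to the limit.} By (\ref{inverse}) the operators $P(k)$ are
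positive, and their inverses are bounded uniformly in $k$. So Lemma \ref{bounded}
applies, and the kernel of $(b(D)+V)^{-1}$ is admissible. This kernel is
$$\frac1{(2\pi)^2}\int_{RB}\sum_{n,n'}P(k)^{-1}_{nn'}\,
e^{i(k+Rn)\cdot x-i(k+Rn')\cdot y}\,dk,$$
the sum and the integral being absolutely convergent by (\ref{inverse}) and
(\ref{errors}). The contribution of the second summand in (\ref{inverse}) is
bounded by $2\int_{\IR^2\setminus RB}g\,dk$, which tends to $0$. The first summand
contributes
$$\frac1{(2\pi)^2}\int_{RB}\frac{e^{ik\cdot(x-y)}}{s(k)}\big(1+O(\eta)\big)\,dk.$$
Since $1/s\leq2g$, this tends to $G_{\tilde b}(x,y)$ by (\ref{limitsymbol}) and
dominated convergence. Therefore $\tilde b$ is admissible.
\end{proof}

\subsection{Concentration on circles}

\begin{corollary}\label{steepcase}--- If there is a steep admissible symbol, then
$2\beta\in\IN$.
\end{corollary}

\begin{proof}
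Let $b$ be such a symbol. Choose $\kappa>0$ with $b(e_1)-\kappa<b(0)$, and let
$$h(k)=b(k)-\kappa|k|^2-\min_{k'}\big(b(k')-\kappa|k'|^2\big).$$
The zero set $Y$ of $h$ is compact, nonempty and rotation invariant, and
$0\notin Y$. By Theorem \ref{effective}, and by Lemma \ref{bounded} with a constant
potential, the symbol $h+\eps$ is admissible for every $\eps>0$.

The function $h$ is Lipschitz near $Y$ and vanishes on a circle, so
$\int dk/h=\infty$. On the other hand, $1/h$ is integrable outside every
neighbourhood of $Y$. Hence, along some sequence $\eps\to0$, the probability
measures proportional to $dk/(h+\eps)$ converge weakly to a rotation invariant
probability measure on $Y$. The corresponding kernel (\ref{spectral}) is
admissible, smooth, isotropic and not constant. Now apply Theorem
\ref{smoothisotropic}.
\end{proof}

\section{Rough kernels}\label{Rough}

It remains to produce a steep admissible symbol from an admissible kernel of type
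(b) or (c).

\subsection{Regularly varying tails}

Fix $H>0$ and put $a=2+2H$ and $m=\lfloor H\rfloor$. Choose a finite set
$Z\subset\IR^2$ on which interpolation by polynomials of degree at most $m$ is
uniquely solvable, for instance the set $Z_{m+1}$ from the proof of Theorem
\ref{nondegenerate}. Let $p_z$, $z\in Z$, be the Lagrange polynomials. Put
$$\ell_x=\delta_x-\sum_{z\in Z}p_z(x)\delta_z,\qquad
\varphi_x(k)=\int e^{ik\cdot y}\,\ell_x(dy).$$
The measure $\ell_x$ annihilates all polynomials of degree at most $m$, so that
\begin{equation}\label{growth}
|\varphi_x(k)|\leq C(1+|x|)^{m+1}\min(1,|k|^{m+1}).
\end{equation}
Therefore
$$K_H(x,y)=\frac1{(2\pi)^2}\int\varphi_x(k)\overline{\varphi_y(k)}\,|k|^{-a}\,dk$$
is a continuous kernel.

\begin{lemma}\label{tangent}--- If $K$ satisfies condition (b) and is admissible,
then $K_H$ is admissible.
\end{lemma}

\begin{proof}
The kernel $K_{(R)}(x,y)=K(x/R,y/R)/N(R)$ is admissible. Its spectral measure
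$\mu_R$ is rotation invariant, and $\mu_R(\{|k|>t\})\to t^{-2H}$. So for each
$t>0$ the measures $\mu_R$ converge weakly on $\{|k|>t\}$ to
$\frac H\pi|k|^{-a}dk$. By Karamata's theorem \cite[Sections 1.5.6 and 1.6]{BGT},
\begin{equation}\label{Karamata}
\int_{|k|\leq t}|k|^{2m+2}\,\mu_R(dk)\longrightarrow\frac{H}{m+1-H}\,t^{2(m+1-H)},
\end{equation}
and the right hand side tends to $0$ with $t$.

For a real measure $\ell$ of finite support let
$I[\ell]=\frac H\pi\int|\hat\ell(k)|^2|k|^{-a}dk$. Since $m\leq H<m+1$, this is
finite if and only if $\hat\ell(k)=O(|k|^{m+1})$ at $0$, i.e.\ if and only if
$\ell$ annihilates the polynomials of degree at most $m$. Now
$K_{(R)}[\ell]=\int|\hat\ell|^2d\mu_R$, and we obtain two facts:
\begin{enumerate}
\item[(i)] If $I[\ell]<\infty$, then $K_{(R)}[\ell]\to I[\ell]$. Here the region
$|k|\leq t$ is controlled by (\ref{Karamata}).
\item[(ii)] If $\ell_R\to\ell$ along a sequence $R\to\infty$, all measures being
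supported in one finite set, then $\liminf K_{(R)}[\ell_R]\geq I[\ell]$. Here the
region $|k|\leq t$ is simply discarded.
\end{enumerate}

By Corollary \ref{pin} the kernels $K_{(R)}^Z$ are admissible. They are given by
$$K_{(R)}^Z[\ell]=\min\{K_{(R)}[\ell+\ell']:\ell'\mbox{ is supported in }Z\}.$$
Among the measures $\ell+\ell'$ exactly one has finite $I$, namely
$\ell^\circ=\int\ell_x\,\ell(dx)$. By (i),
$\limsup K_{(R)}^Z[\ell]\leq I[\ell^\circ]$. Let $\ell'_R$ realise the minimum.
These measures remain bounded as $R\to\infty$. For otherwise a subsequence of
$(\ell+\ell'_R)/\|\ell'_R\|$ would converge to a nonzero measure on $Z$; by (ii)
this measure would have $I=0$, whereas it has $I=\infty$. Applying (ii) to
convergent subsequences of $\ell+\ell'_R$ we get
$\liminf K_{(R)}^Z[\ell]\geq I[\ell^\circ]$. Thus $K_{(R)}^Z$ converges pointwise
to $4\pi H\,K_H$.
\end{proof}

\begin{lemma}\label{mass}--- If $K_H$ is admissible, then so is the symbol
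$b(k)=1+|k|^a$.
\end{lemma}

\begin{proof}
The elements of $\kh_{K_H}$ are the functions
$$f(x)=\frac1{(2\pi)^2}\int\varphi_x(k)v(k)\,dk,\qquad\mbox{where }\quad
v(-k)=\overline{v(k)},\quad\int|k|^a|v|^2dk<\infty.$$
They vanish on $Z$, and by (\ref{growth}) they grow at most polynomially. Pair $f$
with a Schwartz function whose Fourier transform vanishes near $0$. The terms
containing $p_z(x)$ drop out, and we find that $\hat f=v$ as distributions on
$\IR^2\setminus\{0\}$. In particular $v$ is determined by $f$, and
$\|f\|^2=(2\pi)^{-2}\int|k|^a|v|^2dk$.

If moreover $f\in L^2$, then $\hat f=v$ almost everywhere, so $f\in\kh_b$ and
$\|f\|^2+\int f^2=\|f\|_b^2$. Conversely, by Fourier inversion every $f\in\kh_b$
that vanishes on $Z$ has the above form with $v=\hat f$. Lemma \ref{potential} with
$V=1$ therefore shows that the kernel
$$G_b^Z(x,y)=G_b(x,y)-\sum_{z,z'\in Z}G_b(x,z)\,\big(G_b|_{Z\times Z}\big)^{-1}_{zz'}\,G_b(z',y)$$
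is admissible. Replace $x,y$ by $x+u,y+u$ and let $u\to\infty$. By the
Riemann--Lebesgue lemma the sum tends to $0$, and the limit is $G_b$.
\end{proof}

\subsection{Mixtures of Gaussians, completion of the proof}

\begin{lemma}\label{mixture}--- If $K$ satisfies condition (c), is admissible and
is not of class $C^\infty$, then there is a steep admissible symbol.
\end{lemma}

\begin{proof}
The spectral measure of $K$ is $\nu(\{0\})\delta_0+(2\pi)^{-2}\phi(|k|^2)dk$, where
$$\phi(u)=\int_{s>0}\frac\pi s\,e^{-u/4s}\,\nu(ds).$$
The function $\phi$ is positive, decreasing and integrable on $(0,\infty)$, so
$u\phi(u)\to0$ as $u\to\infty$. It is holomorphic in the right half-plane, and
$|\phi(u)|\leq\phi(\operatorname{Re}u)$. An element of $\kh_K$ is the sum of a
constant and a function $f$ with $\hat f\in L^1$ and
$\int|\hat f|^2\phi(|k|^2)^{-1}dk<\infty$. If it lies in $L^2$, the constant is
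zero. Hence Lemma \ref{potential} with $V=1$ shows that
$$b(k)=1+1/\phi(|k|^2),$$
extended continuously to $k=0$, is an admissible symbol. We claim that it is steep.
We have $g(k)=\phi(|k|^2)/(1+\phi(|k|^2))$, so only the sequence $R$ remains to be
found.

Put $\rho_j=\phi(2^{j+1})/\phi(2^j)$. As $\phi$ is integrable, $\rho_j\leq\frac34$
for infinitely many $j$. If $\rho_j\to0$, then $\phi$ decreases faster than any
power and $K$ is smooth. So there is a $\delta\in(0,\frac34)$ with
$\rho_i\geq\delta$ for infinitely many $i$. Given such an $i$, the least $j\geq i$
with $\rho_{j+1}\leq\frac34$ satisfies $\rho_j\geq\delta$. Thus there are infinitely
many $j$ with
$$\rho_j\geq\delta\quad\mbox{ and }\quad\rho_{j+1}\leq\tfrac34.$$
The functions $\phi_j(v)=\phi(2^jv)/\phi(2^j)$ are holomorphic and bounded by $1$ on
$\operatorname{Re}v>1$. By Montel's theorem they converge locally uniformly, along a
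sequence of these $j$, to a holomorphic function $\omega$. On $(1,\infty)$ this
function is nonnegative and nonincreasing, with $\omega(2)\geq\delta$ and
$\omega(4)\leq\frac34\omega(2)$. Being analytic, it is positive and strictly
decreasing. A positive, strictly decreasing function on a half-line $(t_0,\infty)$
cannot be concave. Applying this to $\omega(e^t)$ we find a point $v_0>8$ with
$$(v\,\partial_v)^2\omega\,(v_0)>0.$$

Take $R^2=2^jv_0$. Then
$$g_R(\xi)=\frac{\phi_j(v_0|\xi|^2)}{\phi_j(v_0)}\cdot
\frac{1+\phi(2^j)\phi_j(v_0)}{1+\phi(2^j)\phi_j(v_0|\xi|^2)}.$$
For $|\xi|\geq\frac12$ we have $v_0|\xi|^2\geq2$, and Cauchy's inequalities give
$|\phi_j^{(p)}(v)|\leq p!\,(v-1)^{-p}$. Since $\phi_j(v_0)\to\omega(v_0)>0$ and
$\phi(2^j)\to0$, the required bounds on $g_R$ and its derivatives follow. Finally,
$\Delta g_R(e_1)\to4(v\,\partial_v)^2\omega\,(v_0)/\omega(v_0)>0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
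We know that $\frac12\IN\subset W(K)$. Conversely, let $\beta\in W(K)$. If $K$ is
smooth, then $2\beta\in\IN$ by Theorem \ref{smoothisotropic}. In case (b), Lemmas
\ref{tangent} and \ref{mass} and Example \ref{power} provide a steep admissible
symbol. In case (c) Lemma \ref{mixture} does so, unless $K$ is smooth. Corollary
\ref{steepcase} then shows that $2\beta\in\IN$.
\end{proof}

\begin{remark}--- Proposition \ref{jets} and Lemma \ref{tangent} use the
admissibility of $K$ only on finite sets that shrink to a point. Hence in the cases
(a) and (b) a field of index $\beta\notin\frac12\IN$ does not exist on any nonempty
open subset of the plane.
\end{remark}

\section{Applications}\label{Applications}

\subsection{The standard covariance models}

Condition (b) can be read off from the behaviour of the covariance at the origin.

\begin{corollary}\label{models}--- Let $K(x,y)=C(|x-y|)$ be a nonconstant continuous
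covariance on $\IR^d$, $d\geq2$. Suppose that $K$ is smooth, or that it is a scale
mixture of Gaussians, or that
\begin{equation}\label{expansion}
C(r)=p(r^2)+c\,r^{2H}+o(r^{2H})\qquad(r\to0)
\end{equation}
with a polynomial $p$, a constant $c\neq0$ and a positive number $H\notin\IN$. Then
$W(K)=\frac12\IN$.
\end{corollary}

\begin{proof}
Restrict $K$ to a plane, and let $\mu$ be the spectral measure of the restriction.
We need only show that (\ref{expansion}) implies (b). Let $m=\lfloor H\rfloor$. If
$X$ is a standard Gaussian vector in $\IR^2$, then
$$\int e^{-t|k|^2}\mu(dk)=\IE\,C(\sqrt{2t}\,|X|)=\tilde p(t)+\tilde c\,t^H+o(t^H)
\qquad(t\to0)$$
with a polynomial $\tilde p$ of degree at most $m$ and $\tilde c\neq0$. Taking
$m$-th differences at $t=0$ and using Fatou's lemma, one sees that $|k|^{2m}$ is
integrable. So $\tilde p$ is the Taylor polynomial of this Laplace transform. By the
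Tauberian theorem of Bingham and Doney \cite[Thm.~8.1.6]{BGT}, a remainder
asymptotic to $\tilde c\,t^H$, $m<H<m+1$, implies that $\mu(\{|k|^2>u\})$ is
asymptotic to a positive multiple of $u^{-H}$.
\end{proof}

\begin{example}--- The following covariances have $W(K)=\frac12\IN$ in every
dimension $d\geq2$ in which they are positive semidefinite.

i) The Mat\'ern covariance of any smoothness $H>0$, whose planar spectral density is
proportional to $(1+|k|^2)^{-1-H}$. The case $H=\frac12$ is the exponential
covariance $e^{-r}$, for which every index occurs on the line.

ii) The powered exponential covariances $\exp(-r^\alpha)$ and the generalised Cauchy
covariances $(1+r^\alpha)^{-\gamma}$, with $0<\alpha\leq2$ and $\gamma>0$. They are
completely monotone functions of $r^2$, hence mixtures of Gaussians.

iii) The random wave covariances $J_0(r)$ and $(\sin r)/r$, which are smooth.

iv) The spherical covariance, equal to $1-\frac32r+\frac12r^3$ for $r\leq1$, and the
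Wendland covariances, such as $(1-r)_+^4(1+4r)$. Near $0$ they are polynomials in $r$
that contain an odd power, so (\ref{expansion}) holds.

In particular, for these models the gamma mixing field of \cite{Be} cannot be
continued to fractional degrees of freedom by means of (\ref{definition}).
\end{example}

\begin{corollary}--- For $0<H<1$ and $d\geq2$, the covariance
$K(x,y)=|x|^{2H}+|y|^{2H}-|x-y|^{2H}$ of L\'evy's fractional Brownian field on $\IR^d$
has $W(K)=\frac12\IN$.
\end{corollary}

\begin{proof}
On a plane through $0$, the kernel $K$ is a positive multiple of $K_H$, formed with
$Z=\{0\}$. Apply Lemma \ref{mass}, Example \ref{power} and Corollary \ref{steepcase}.
\end{proof}

\subsection{Point processes}

Let $K$ be a continuous kernel on $\IR^d$. Following \cite{ST}, up to normalisation, a
\emph{permanental point process} with kernel $K$ and index $\beta$ is a point process
$\Xi$ with
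$$\IE\prod_{x\in\Xi}(1-f(x))=\det\big(1+\sqrt f\,K\sqrt f\,\big)^{-\beta}$$
for all measurable functions $0\leq f<1$ of compact support. The determinant is the
Fredholm determinant on $L^2(\IR^d)$. If $2\beta\in\IN$, this is the Cox process driven
by the permanental field. For other indices the point process may exist even though the
field does not.

\begin{corollary}\label{Cox}--- Suppose that $W(K)=\frac12\IN$, as is the case for all
the kernels above, and let $2\beta\notin\IN$. Then a permanental point process with
kernel $\rho K$ and index $\beta$ does not exist if $\rho$ is sufficiently large. For no
$\rho>0$ is it a Cox process.
\end{corollary}

\begin{proof}
Choose distinct points $x_1,\dots,x_n$ for which the right hand side of
(\ref{definition}) is not the Laplace transform of a probability measure. Let $B_i$ be
disjoint balls of volume $v$ around them, and put
$$\Phi_v(t)=\det\Big(1+\sum_i\frac{t_i}{v}\int_{B_i}K_x\otimes K_x\,dx\Big)^{-\beta},
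\qquad t_i\geq0.$$
As $v\to0$, the operator in this formula converges in trace norm to
$\sum t_iK_{x_i}\otimes K_{x_i}$. So we can fix $v$ such that $\Phi_v$ is not the
Laplace transform of a probability measure either.

If $\Xi$ exists for the kernel $\rho K$, the vector $(\Xi(B_i)/\rho v)_i$ has the Laplace
transform $\Phi_v(t')$, where $t_i'=\rho v(1-e^{-t_i/\rho v})$. This tends to $\Phi_v(t)$
as $\rho\to\infty$. By the continuity theorem, the set of such $\rho$ is bounded. If
$\Xi$ is a Cox process with directing measure $\Lambda$, then the Laplace transform of
$(\Lambda(B_i)/\rho v)_i$ equals $\Phi_v(t)$ for $0\leq t_i<\rho v$. By analyticity it
equals $\Phi_v(t)$ for all $t$, a contradiction.
\end{proof}

\begin{example}--- The kernel of the ideal Bose gas in $\IR^d$, $d\geq2$, is the Fourier
multiplier $K=J(1-J)^{-1}$, where $J=\zeta e^{\Delta}$ and $0<\zeta<1$. Since
$K(1+K)^{-1}=J$ has a nonnegative integral kernel, the point process exists for every
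$\beta>0$ and is infinitely divisible \cite{ST}. Eisenbaum and Kaspi
\cite[Section 5]{EK2} observed that the underlying squared Gaussian field is nevertheless
not infinitely divisible. The kernel $K$ is smooth and isotropic. So Corollaries
\ref{models} and \ref{Cox} show that the members of this convolution semigroup are Cox
processes exactly for $\beta=\frac12,1,\frac32,\dots$
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} R.~B.~Bapat, Infinite divisibility of multivariate gamma distributions and
$M$-matrices. Sankhy\=a Ser.~A 51 (1989), 73--78.

\bibitem{Be} M.~Bevilacqua, C.~Caama\~no, R.~B.~Arellano-Valle, V.~Morales-O\~nate,
Non-Gaussian geostatistical modeling using (skew) $t$ processes. Scand.\ J.\ Stat.\ 48
(2021); arXiv:1812.06310.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, {\em Regular Variation}.
Cambridge University Press, 1987.

\bibitem{BR} C.~de Boor, A.~Ron, On multivariate polynomial interpolation. Constr.\
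Approx.\ 6 (1990), 287--302.

\bibitem{Br} P.~Br\"and\'en, Solutions to two problems on permanents. Linear Algebra
Appl.\ 436 (2012), 53--58; arXiv:1104.3531.

\bibitem{DF} T.~A.~Driscoll, B.~Fornberg, Interpolation in the limit of increasingly flat
radial basis functions. Comput.\ Math.\ Appl.\ 43 (2002), 413--422.

\bibitem{Ei} N.~Eisenbaum, On the infinite divisibility of squared Gaussian processes.
Probab.\ Theory Related Fields 125 (2003), 381--392.

\bibitem{EK1} N.~Eisenbaum, H.~Kaspi, A characterization of the infinitely divisible
squared Gaussian processes. Ann.\ Probab.\ 34 (2006), 728--742.

\bibitem{EK2} N.~Eisenbaum, H.~Kaspi, On permanental processes. Stochastic Process.\
Appl.\ 119 (2009), 1401--1415. Section numbers refer to arXiv:math/0610600.

\bibitem{FK} J.~Faraut, A.~Kor\'anyi, {\em Analysis on Symmetric Cones}. Oxford University
Press, 1994.

\bibitem{Gi} S.~G.~Gindikin, Invariant generalized functions in homogeneous domains.
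Funct.\ Anal.\ Appl.\ 9 (1975), 50--52.

\bibitem{Gr} R.~C.~Griffiths, Characterization of infinitely divisible multivariate gamma
distributions. J.\ Multivariate Anal.\ 15 (1984), 13--20.

\bibitem{KP} A.~S.~Krishnamoorthy, M.~Parthasarathy, A multivariate gamma-type
distribution. Ann.\ Math.\ Statist.\ 22 (1951), 549--557.

\bibitem{MM} P.~McCullagh, J.~M\o ller, The permanental process. Adv.\ in Appl.\ Probab.\
38 (2006), 873--888.

\bibitem{RS} M.~Reed, B.~Simon, {\em Methods of Modern Mathematical Physics IV: Analysis
of Operators}. Academic Press, 1978.

\bibitem{Sch} I.~J.~Schoenberg, Metric spaces and completely monotone functions. Ann.\ of
Math.\ 39 (1938), 811--841.

\bibitem{SS} A.~D.~Scott, A.~D.~Sokal, Complete monotonicity for inverse powers of some
combinatorially defined polynomials. Acta Math.\ 213 (2014), 323--392.

\bibitem{ST} T.~Shirai, Y.~Takahashi, Random point fields associated with certain Fredholm
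determinants I: fermion, Poisson and boson point processes. J.\ Funct.\ Anal.\ 205 (2003),
414--463.

\bibitem{VJ} D.~Vere-Jones, Alpha-permanents and their applications to multivariate gamma,
negative binomial and ordinary binomial distributions. New Zealand J.\ Math.\ 26 (1997),
125--149.

\bibitem{Wi} D.~V.~Widder, {\em The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}
\end{document}
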